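\documentclass{amsart}

\usepackage{amssymb,amsmath,amscd}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Hoskin-Deligne formula for modules by long division]
{The Hoskin-Deligne formula for integrally closed modules by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B22, 13H05, 13H15}


\begin{abstract}
Let $(R,\m)$ be a two-dimensional regular local ring. We derive the
Hoskin-Deligne length formula for integrally closed $R$-modules, due to
Kodiyalam and Mohan, from division by a monic polynomial. The proof uses no
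theory of contracted modules and works for every residue field. We also
recover their formulas for the Buchsbaum-Rim multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Zariski showed in \cite{Zrs1938} that an integrally closed ideal of a
two-dimensional regular local ring is governed by its behaviour in the
quadratic transforms of the ring. The Hoskin-Deligne formula makes this
quantitative by writing the colength of the ideal as a sum with one term for
each quadratic transform. Kodiyalam carried Zariski's theory over to
torsion-free modules in \cite{Kdy1995}, and Kodiyalam and Mohan did the same
for the length formula - see Theorem 3.12 of \cite{KdyMhn2015}. A recent
application of their theorem appears in \cite{KtzKdyVrm2025}.

For ideals, one may choose among the proofs of Hoskin \cite{Hsk1956}, Deligne
\cite{Dlg1973}, Lipman \cite{Lpm1988}, Johnston and Verma \cite{JhnVrm1992},
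Debremaeker and Van Lierde \cite{DbrLrd2002}, and others. For modules, the only
proof we know of is that of \cite{KdyMhn2015}. It takes from \cite{Kdy1995} the
numerical characterisations of contracted modules and the theorems that an
integrally closed module is contracted and has integrally closed transforms.
It also requires the ideal of minors of a module contracted from the order
valuation ring, which is computed after a faithfully flat extension making the
residue field algebraically closed.

The proof given here needs none of these results. Its one substantial step is
to divide a polynomial with coefficients in the module by a monic polynomial
and keep the remainder. Of integral closure, only the valuative definition is
used, and the residue field need not be infinite. The induction on colength,
and the isomorphism on which it turns, are those of \cite{KdyMhn2015}; what is
new is the way this isomorphism is obtained. The division itself is the
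classical construction of a rational function with a prescribed principal
part. It serves as an explicit substitute for the vanishing of first
cohomology on a blow-up, which is a basic tool in Lipman's treatment of
complete ideals in \cite{Lpm1969}.

The paper is arranged as follows. In \S 2 we fix notation and list the standard
facts that we use. The length formula is proved in \S 3. In \S 4, on which
\S 3 does not depend, we deduce the multiplicity formulas of \cite{KdyMhn2015}.

\section{Preliminaries}

Throughout, $R$ is a two-dimensional regular local ring with maximal ideal
$\m=(x,y)$, residue field $k$ and fraction field $K$, and $M$ is a finitely
generated, torsion-free $R$-module. Length over $R$ is written $\lambda_R$.

\subsection{Integral Closures and Double Duals}

For a ring $A$ with $R\subseteq A\subseteq K$, write $MA$ for the $A$-span of
$M$ in $M_K=M\otimes_RK$. Following Rees \cite{Res1987}, the integral closure
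of $M$ is
$$
\overline M=\bigcap_W MW,
$$
where $W$ runs over the discrete valuation rings of $K$ containing $R$, and $M$
is integrally closed if it equals $\overline M$.

Put $F=M^{**}\subseteq M_K$. This module is free by the Auslander-Buchsbaum
formula, and $F/M$ has finite length since $M$ is free at every non-maximal
prime. Thus a power of $\m$ carries $F$ into $M$, so that
\begin{equation}\label{away}
MA=FA \quad\text{whenever } \m A=A.
\end{equation}
As $F$ is free and $R$ is normal, it follows that
\begin{equation}\label{dual}
F=\bigcap_{\operatorname{ht}\mathfrak p=1}MR_{\mathfrak p}.
\end{equation}
In particular, $M\subseteq\overline M\subseteq F$.

\subsection{Quadratic Transforms}\label{qt}

A reference for this subsection is Appendix 5 of \cite{ZrsSml1960}. Set
$t=y/x$, $S=R[t]$ and $S'=R[t^{-1}]$. Then $\m S=xS$, the ring $S/xS$ is a
polynomial ring over $k$ in the image of $t$, and $V=V_R=S_{xS}$ is the ring of
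the $\m$-adic order valuation $\ord_R$.

The first quadratic transforms of $R$ are the localisations of $S$ and of $S'$
at maximal ideals containing $\m$. Explicitly, they are the ring
$T_\infty=S'_{(y,t^{-1})}$ and the rings $S_Q$, where $Q=(x,f(t))$ and
$f\in R[X]$ is monic and irreducible modulo $\m$. They are two-dimensional
regular local rings dominating $R$. The rings reached by iterating this
construction zero or more times are the quadratic transforms of $R$. The
residue field of such a ring $T$ has finite degree $[T:R]$ over $k$, and
$\lambda_R=[T:R]\,\lambda_T$ on $T$-modules of finite length. We use the
following standard facts.
\begin{itemize}
\item[(a)] In a first quadratic transform $T$, the ideal $\m T$ is a height one
prime and $T_{\m T}=V$.
\item[(b)] A quadratic transform of $R$ other than $R$ is a quadratic transform
of exactly one first quadratic transform.
\item[(c)] A valuation ring of $K$ dominating $R$ contains a first quadratic
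transform. (It contains $S$ or $S'$; localise at a maximal ideal containing its
centre.)
\item[(d)] $R[1/x]\cap T_\infty=R$. (An element of $S'$ outside $(y,t^{-1})$ is
a unit of $R$ plus an element of $t^{-1}S'\subseteq xR_{xR}$, so
$T_\infty\subseteq R_{xR}$.)
\end{itemize}

For a quadratic transform $T$ of $R$ with order valuation ring $V_T$, we write
$$
F_T=(MT)^{**}\qquad\text{and}\qquad L_T=MV_T\cap F_T,
$$
and we abbreviate $L_R=MV\cap F$ to $L$. The double dual and the integral
closure of $MT$ are always taken over $T$.

\subsection{Buchsbaum-Rim Multiplicity}

This subsection is needed only in \S 4. Let $M$ have rank $r$ and let $M^p$ be
the image of $\Sym^p(M)$ in $\Sym^p(F)$. The Buchsbaum-Rim multiplicity of
$F/M$ is
$$
e_R(M)=\lim_{p\to\infty}\frac{(r+1)!}{p^{r+1}}\,
\lambda_R\left(\frac{\Sym^p(F)}{M^p}\right).
$$
Writing generators of $M$ in a basis of $F$ gives a matrix whose $r\times r$
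minors generate an ideal $I(M)$. It is $\m$-primary unless $M=F$, in which case
it is $R$. For (1) below, see \S 2 of \cite{Res1987}, Corollary 4.5 of
\cite{BchRim1964} and Proposition 3.8 of \cite{Kdy1995}; for (2), see Theorem
5.4 of \cite{Kdy1995}.

\begin{theorem}\label{known}
Suppose that $k$ is infinite and $M$ has rank $r$.
\begin{enumerate}
\item There is a submodule $N\subseteq M$, generated by $r+1$ elements, such
that $\overline N=\overline M$ and $e_R(M)=\lambda_R(F/N)$.
\item If $M$ is integrally closed, then so is $I(M)$.
\end{enumerate}
\end{theorem}

\section{The Hoskin-Deligne length formula for modules}

In this section $k$ is arbitrary and $M$ need not be integrally closed.

\subsection{On lifting from a first quadratic transform}

We show that a class in $F_T/MT$ has a representative in $L$ that gives the
zero class at all the other first quadratic transforms.

\begin{lemma}\label{division}
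Let $T$ be a first quadratic transform of $R$ and let $v\in F_T$. There is an
element $w\in L$ such that $w-v\in MT$ and $w\in MT'$ for every first quadratic
transform $T'\neq T$.
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ if necessary, we have $T=S_Q$ with $Q=(x,f(t))$ and
$f$ monic. Since $F_T/MT$ has finite length, $Q^cv\subseteq MT$ for some
$c\geq1$. Clearing denominators, $sQ^cv\subseteq MS$ for some
$s\in S\setminus Q$. After multiplying $s$ by an inverse modulo $Q^c$, we have
$s-1\in Q^c$ and so $sv-v\in MT$. We may therefore replace $v$ by $sv$ and
assume that $Q^cv\subseteq MS$.

Let $g=f^c$ and $d=\deg g$. Then $g(t)v\in MS$, that is, $g(t)v=p(t)$ for a
polynomial $p\in M[X]$. As $g$ is monic, long division gives $p=gq+h$ with
$q,h\in M[X]$ and $\deg h<d$. Put
\begin{equation}\label{remainder}
w=v-q(t)=\frac{t^{-d}h(t)}{t^{-d}g(t)}.
\end{equation}
The first expression shows that $w-v\in MS\subseteq MT$. Hence
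$Q^cw\subseteq MS$, and so $w\in MS_{Q'}$ for every maximal ideal $Q'\neq Q$ of
$S$. In the second expression, the numerator lies in $MS'$ and the denominator
in $1+t^{-1}S'$. Hence $w\in MT_\infty\subseteq MV$. Finally, since also
$x^cw\in MS$, the coordinates of $w$ in a basis of $F$ lie in
$R[1/x]\cap T_\infty=R$. Thus $w\in MV\cap F=L$.
\end{proof}

The lemma gives the inductive step. The isomorphism (\ref{onestep}) is the
counterpart of Proposition 3.11 of \cite{KdyMhn2015}.

\begin{proposition}\label{step}
Let $T$ run over the first quadratic transforms of $R$. Then $L\subseteq F_T$
for all $T$, and $F_T=MT$ for all but finitely many $T$. The natural map
$$
\phi:L\longrightarrow\bigoplus_T\frac{F_T}{MT}
$$
is surjective, and the inverse image of $\bigoplus_T\overline{MT}/MT$ is
$\overline M$. In particular,
\begin{equation}\label{onestep}
L/\overline M\;\cong\;\bigoplus_T F_T/\overline{MT}.
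\end{equation}
\end{proposition}

\begin{proof}
Let $\mathfrak q$ be a height one prime of $T$. By (a) and (\ref{away}), the
module $MT_{\mathfrak q}$ equals $MV$ if $\mathfrak q=\m T$ and contains $F$
otherwise. So $L\subseteq F_T$, by (\ref{dual}) applied to $MT$.

We thus have a map $L/M\to\prod_TF_T/MT$. By Lemma \ref{division}, its image
contains the direct sum. Since $L/M$ has finite length, only finitely many
summands are non-zero. So the product is the direct sum and $\phi$ is
surjective.

Clearly $\overline M$ lies in $L$ and in each $\overline{MT}$. Conversely, let
$w\in L$ lie in each $\overline{MT}$, and let $W\supseteq R$ be a discrete
valuation ring of $K$. If $W$ dominates $R$, it contains some $T$ by (c), and
$w\in\overline{MT}\subseteq MW$. If not, $w\in F\subseteq MW$ by (\ref{away}).
Hence $w\in\overline M$.
\end{proof}

\subsection{The length formula}

For $M=\overline M$ and $k$ infinite, the following is Theorem 3.12 of
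\cite{KdyMhn2015}, together with the refinement in Remark 3.14 there. Stating
it for all $M$ spares us from checking that the transforms $MT$ are integrally
closed.

\begin{theorem}\label{main}
Let $R$ be a two-dimensional regular local ring, let $M$ be a finitely
generated, torsion-free $R$-module with double dual $F$, and let $T$ run over
all quadratic transforms of $R$. Only finitely many of the modules $F_T/L_T$
are non-zero, and these are the successive quotients of a filtration of
$F/\overline M$ by $R$-submodules. Consequently,
$$
\lambda_R(F/\overline M)=\sum_T\lambda_T
\left(\frac{(MT)^{**}}{MV_T\cap(MT)^{**}}\right)[T:R].
$$
\end{theorem}

\begin{proof}
We induct on $\lambda_R(F/\overline M)$, over all pairs $(R,M)$. If $M=F$, then
$MT=L_T=F_T$ for every $T$ and there is nothing to prove.

Let $M\neq F$. By Nakayama's lemma $M+\m F\neq F$, so some surjective linear
form $F\to R$ carries $M$ into $\m$. Its $K$-linear extension carries $MV$ into
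$\m V$, and therefore $L\neq F$. By (\ref{onestep}), every first quadratic
transform $T$ then satisfies
\begin{equation}\label{drop}
\lambda_T(F_T/\overline{MT})\leq\lambda_R(L/\overline M)
<\lambda_R(F/\overline M).
\end{equation}
By induction, $F_T/\overline{MT}$ has a finite filtration whose quotients are
the non-zero $F_U/L_U$, with $U$ a quadratic transform of $T$. By
(\ref{onestep}) and (b), these combine into a finite filtration of
$L/\overline M$ whose quotients are the non-zero $F_U/L_U$ with $U\neq R$. The
remaining quotient $F/L$ is the one for $U=R$. Taking lengths over $R$ gives
the formula.
\end{proof}

\begin{remark}
If $M$ is an $\m$-primary ideal $I$, write $IT=\delta I^T$ with $\delta\in T$
and $I^T$ an ideal of finite colength in $T$, and let $n=\ord_T(I^T)$. Then
$F_T=\delta T$ and $L_T=\delta\m_T^n$. So $F_T/L_T$ has length
$\binom{n+1}{2}$ over $T$, and Theorem \ref{main} becomes the classical
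formula.
\end{remark}

Two facts that are inputs to the earlier proof - Corollary 3.6 of
\cite{KdyMhn2015} and Proposition 4.6 of \cite{Kdy1995} - now come out as
consequences.

\begin{corollary}\label{free}
If $T$ is a first quadratic transform of $R$, then $LT$ is the free module
$F_T$, and $\overline M\,T=\overline{MT}$.
\end{corollary}

\begin{proof}
Proposition \ref{step} gives $F_T=L+MT$ and $\overline{MT}=\overline M+MT$.
\end{proof}

\section{Multiplicity formulas}

Proposition \ref{step} also leads to Corollaries 3.15 and 4.3 of
\cite{KdyMhn2015}. The second of these has another proof, by way of adjoint
ideals, due to Hayasaka and Kodiyalam \cite{HysKdy2025}.

For a quadratic transform $T$ of $R$, set
$$
n_T(M)=\ord_T(I(MT))=\lambda_{V_T}(F_TV_T/MV_T),
$$
where $I(MT)$ is computed in $F_T$, and the second equality comes from
elementary divisors over $V_T$. By (\ref{dual}), this number depends only on
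the modules $MW$ for discrete valuation rings $W\supseteq R$. Hence
$n_T(M)=n_T(\overline M)$.

\begin{proposition}\label{parameter}
If $N$ is a torsion-free $R$-module of rank $r$ generated by $r+1$ elements,
then, summing over all quadratic transforms of $R$,
$$
\lambda_R(\overline N/N)=\sum_T\binom{n_T(N)}{2}[T:R].
$$
\end{proposition}

\begin{proof}
Both sides vanish if $N$ is free, so suppose that $n=n_R(N)\geq1$. The kernel
of the map $\phi$ attached to $N$ is $N'=NS\cap NS'$. Indeed, an element of the
kernel lies in the localisations of $NS$ and $NS'$ at all maximal ideals, by
(\ref{away}) for those not containing $\m$. The reverse inclusion holds because
$S\cap S'=R$ and each first quadratic transform contains $S$ or $S'$. So
Proposition \ref{step} gives
$$
\overline N/N'\cong\bigoplus_T\overline{NT}/NT,
$$
summed over first quadratic transforms. Each $NT$ is generated by $r+1$
elements. By induction using (\ref{drop}), together with (b) and the
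multiplicativity of residue degrees, it suffices to show that
$\lambda_R(N'/N)=\binom n2$.

The generators of $N$ define a map $K^{r+1}\to N_K$ with kernel $K\Delta$,
where the entries of $\Delta$ are the signed minors generating $I(N)$. We have
$S=S[1/x]\cap V$, while $I(N)S[1/x]=S[1/x]$ and $I(N)V=x^nV$. So for $a\in K$,
the vector $a\Delta$ lies in $S^{r+1}$ exactly when $a\in x^{-n}S$. The same
reasoning applies to $S'$ and to $S''=R[t,t^{-1}]$. This gives a commutative
diagram with exact rows, whose vertical maps send $(a,b)$ to $a-b$:
$$
\minCDarrowwidth16pt
\begin{CD}
0@>>>x^{-n}S\oplus y^{-n}S'@>\Delta>>S^{r+1}\oplus(S')^{r+1}
@>>>NS\oplus NS'@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>x^{-n}S''@>\Delta>>(S'')^{r+1}@>>>NS''@>>>0.
\end{CD}
$$
Since $S+S'=S''$ and $S\cap S'=R$, the middle map is surjective with kernel
$R^{r+1}$. By the snake lemma,
$$
N'/N\cong x^{-n}S''/(x^{-n}S+y^{-n}S').
$$
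The right side depends on $N$ only through $n$, so we may compute its length
with $N=(x^n,y^n)$. Then $N'=x^nS\cap y^nS'$ contains $\m^n$ and lies in
$R\cap x^nV=\m^n$. The length is therefore $n^2-\binom{n+1}{2}=\binom n2$.
\end{proof}

\begin{corollary}\label{mult}
Suppose that $k$ is infinite. Summing over all quadratic transforms of $R$,
\begin{equation}\label{eformula}
e_R(M)=\lambda_R(F/\overline M)+\sum_T\binom{n_T(M)}{2}[T:R]
=\sum_Te_T(L_T)[T:R].
\end{equation}
If $M$ is integrally closed, then
$$
e_R(M)-\lambda_R(F/M)=e_R(I(M))-\lambda_R(R/I(M)).
$$
\end{corollary}

\begin{proof}
With $N$ as in Theorem \ref{known}(1), we have
$e_R(M)=\lambda_R(F/\overline M)+\lambda_R(\overline N/N)$ and
$n_T(N)=n_T(M)$. Proposition \ref{parameter} gives the first equality of
(\ref{eformula}).

The $T$-module $L_T$ has double dual $F_T$ and satisfies $L_TV_T=MV_T$. So it
is integrally closed and $n_T(L_T)=n_T(M)$. By Corollary \ref{free}, it becomes
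free in every quadratic transform of $T$ other than $T$. The first equality,
applied to $L_T$, thus reads
$$
e_T(L_T)=\lambda_T(F_T/L_T)+\binom{n_T(M)}{2}.
$$
Multiplying by $[T:R]$, summing and using Theorem \ref{main} gives the second
equality.

Finally, $I(M)T=\delta I(MT)$, where $\delta$ is the determinant of the
inclusion $F_T\subseteq FT$ of free modules. So $I(M)T$ is isomorphic to the
ideal $I(MT)$, which has finite colength, and $n_T(I(M))=n_T(M)$. If $M$ is
integrally closed, so is $I(M)$ by Theorem \ref{known}(2). The last assertion
follows on comparing the first equality of (\ref{eformula}) for $M$ and for
$I(M)$.
\end{proof}

\end{document}
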